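# A short proof of the Kassel–Turaev biquantization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kassel and Turaev attached to every finite-dimensional Lie bialgebra $\mathfrak g$ a bialgebra $A_{u,v}(\mathfrak g)$ that biquantizes $S(\mathfrak g)$. They identified its reductions modulo $u$ and modulo $v$, and showed that it is dual to $A_{v,u}(\mathfrak g^*)$. We prove all of this directly from the existence of a Drinfeld associator, without assuming any quantization theorem. We carry out the Etingof–Kazhdan construction on a form of the double that is abelian modulo $(u,v)$. There the $R$-matrix is an invertible linear map, from which the theorem can be read off.

## 1. Introduction

### 1.1. The theorem

Let $k$ be a field of characteristic zero and $\mathfrak g$ a finite-dimensional Lie bialgebra over $k$, with cobracket $\delta$. The dual $\mathfrak g^*$ carries the transposed bracket and cobracket. Fix dual bases $(x_i)$ of $\mathfrak g$ and $(y_i)$ of $\mathfrak g^*$, and put $S=S(\mathfrak g)$, $S'=S(\mathfrak g^*)$.

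The *standard pairing* $S\times S'\to k$ is given on monomials by $\langle x^I,y^L\rangle=\delta_{IL}\,I!$. Equivalently, $\langle s,e^y\rangle=s(y)$, where $s\in S$ is viewed as a polynomial function on $\mathfrak g^*$. Pairings extend to tensor products factor by factor.

The coproduct of a bialgebra structure on $S[u][[v]]$ takes values in $(S\otimes S)[u][[v]]$. If the bialgebra is commutative modulo $u$, then $(ab-ba)/u$ induces a Poisson bracket modulo $u$. If it is cocommutative modulo $v$, then $(\Delta-\Delta^{\rm op})/v$ induces a Poisson cobracket modulo $v$. The limits that occur are the following bialgebras of Turaev [Tu].

* $V_u(\mathfrak g)$ is the $k[u]$-algebra generated by $\mathfrak g$ with relations $xx'-x'x=u[x,x']$. The elements of $\mathfrak g$ are primitive. The cobracket extends $\delta$ by the rule $\delta(ab)=\delta(a)\Delta(b)+\Delta(a)\delta(b)$.
* $S(\mathfrak g)=V_u(\mathfrak g)/(u)$ is a bi-Poisson bialgebra. Its bracket and cobracket extend those of $\mathfrak g$.
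* $E_v(\mathfrak g)$ is the algebra $S[[v]]$ with coproduct $(\Delta s)(y,y')=s(\mathrm{ch}_v(y,y'))$. Here $\mathrm{ch}_v(y,y')=v^{-1}\log(e^{vy}e^{vy'})$ is the rescaled Campbell–Hausdorff series of $\mathfrak g^*$. Its bracket is the unique Poisson bracket that is preserved by $\Delta$ and satisfies
$$\{x,x'\}\equiv[x,x']\pmod{S^{\ge2}[[v]]}\qquad(x,x'\in\mathfrak g).\tag{1}$$

**Theorem** (Kassel–Turaev). *A Drinfeld associator determines, for every finite-dimensional Lie bialgebra $\mathfrak g$, a $k[u][[v]]$-bialgebra structure $A_{u,v}(\mathfrak g)$ on $S(\mathfrak g)[u][[v]]$ with the following properties.*

**(a)** *It is commutative modulo $u$ and cocommutative modulo $v$, and $A_{u,v}(\mathfrak g)/(u,v)=S(\mathfrak g)$ as bi-Poisson bialgebras.*

**(b)** *$A_{u,v}(\mathfrak g)/(v)\cong V_u(\mathfrak g)$ as co-Poisson $k[u]$-bialgebras.*

**(c)** *$A_{u,v}(\mathfrak g)/(u)\cong E_v(\mathfrak g)$ as Poisson $k[[v]]$-bialgebras.*

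**(d)** *Let $A_{v,u}(\mathfrak g^*)$ be $A_{u,v}(\mathfrak g^*)$ with $u$ and $v$ exchanged. There is a nondegenerate bialgebra pairing*
$$A_{u,v}(\mathfrak g)\times A_{v,u}(\mathfrak g^*)\to k[[u,v]]$$
*that reduces modulo $(u,v)$ to the standard pairing.*

A bialgebra pairing is one under which the product and unit of each side are adjoint to the coproduct and counit of the other.

Parts (a)–(d) are Theorems 2.3, 2.6, 2.9 and 2.11 of [KT], whose 1998 preprint we cite throughout. Theorem 2.11 is printed there with $(\mathfrak g^*)^{\rm cop}$, whereas the abstract and introduction have $\mathfrak g^*$. Section 5.1 shows that $\mathfrak g^*$ is forced, and gives the correct form of the statement for $(\mathfrak g^*)^{\rm cop}$.

### 1.2. Previous proofs

Kassel and Turaev take the Etingof–Kazhdan quantization [EK1] as input. Their proof then occupies Sections 3–12 of [KT]. It uses a two-variable version of Drinfeld's subalgebra defined by the maps $\delta^n$ (see [Dr1, Ga]), several completions and topological duals, and a comparison of two quantized doubles.

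The shortest proof of (a) known to me is a remark of Enriquez and Halbout [EH, Remark 2]: apply a universal quantization functor to $(\mathfrak g,u[\,,],v\delta)$. This presupposes such a functor at the level of props. Its existence is due to Etingof and Kazhdan [EK1, EK2], and the simplest construction I know is Ševera's [Še]. To reach (d) along this route one also needs the functor to be compatible with duality. Enriquez and Geer [EG] proved that for the Etingof–Kazhdan functors. These works also cover infinite-dimensional Lie bialgebras, which the Theorem does not concern.

### 1.3. What is new

The contribution is a single short proof of (a)–(d) that assumes none of the results of §1.2. It uses no props, no maps $\delta^n$ and no quantum duality principle. Three points make it short.

1. Two braiding identities (Lemma 1(iii)) produce the two sub-bialgebras of the quantized double and place the $R$-matrix in their tensor product. Each verification takes a line or two.
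2. Reversing the order of tensor factors exchanges the constructions for $\mathfrak g$ and $\mathfrak g^*$ exactly (Lemma 3). This replaces Sections 11–12 of [KT].
3. On the rescaled double, the $R$-matrix is a linear map congruent to the identity modulo $(u,v)$. It is therefore an *isomorphism* from the transpose of $A_{v,u}(\mathfrak g^*)$ onto $A_{u,v}(\mathfrak g)$ (Proposition 6). This gives (c), (d) and commutativity modulo $u$ together.

The objects $M,N,J,R,A,B$ below are those of [EK1, §§2–4], taken over a different ground ring. Lemmas 1(i), 2 and 4 reprove results of that paper. Treating Verma modules as cocommutative coalgebras in a braided category follows [Še]. The rescaling is the one used in [EH], and symmetries of associators are applied to duality in [EG]. Reading an $R$-matrix as a bialgebra map goes back to [Dr1].

### 1.4. What is assumed

We use the Poincaré–Birkhoff–Witt theorem (PBW), Mac Lane's coherence theorem, and two results of Drinfeld.

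**The double** [Dr1]. The space $\mathfrak g\oplus\mathfrak g^*$ has a unique Lie bracket that extends those of $\mathfrak g$ and $\mathfrak g^*$ and leaves the canonical symmetric bilinear form invariant. For $r^0=\sum x_i\otimes y_i$, the tensor $r^0+r^0_{21}$ is invariant, and $\delta(x)=[x\otimes1+1\otimes x,r^0]$ for $x\in\mathfrak g$.

**Associators** ([Dr2]; see also [Ka, Chapters XIX–XX]). There is a series $\Phi(\alpha,\beta)$ over $\mathbb Q$ with the following properties. It is the exponential of a Lie series without linear term, and
$$\Phi(\beta,\alpha)=\Phi(\alpha,\beta)^{-1}.\tag{2}$$
Let $\mathfrak d$ be a Lie algebra over a commutative $k$-algebra, with a symmetric invariant tensor $t\in\mathfrak d\otimes\mathfrak d$. Then the $\mathfrak d$-modules, with morphism spaces $\mathrm{Hom}_{\mathfrak d}(X,Y)[[h]]$, form a braided monoidal category. Its tensor product and unit are the usual ones. Its associativity constraint is $\Phi(ht_{12},ht_{23})$, and its braiding is $c=\mathrm{flip}\circ e^{ht/2}$.

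The ground ring is immaterial here, because the pentagon and hexagon equations are universal identities in the $t_{ij}$. We fix one associator $\Phi$ over $k$.

## 2. Quantizing the rescaled double

Let $K=k[u,v]$. In this section tensor products are over $K$, and are $h$-adically completed for modules of power series in $h$. Expressions such as $z_{(1)}\otimes z_{(2)}$ denote $h$-adically convergent sums.

For $x\in\mathfrak g$ and $y\in\mathfrak g^*$, put $\tilde x=ux$ and $\tilde y=vy$ in $(\mathfrak g\oplus\mathfrak g^*)[u,v]$. Let $\mathfrak a$ be the $K$-span of the $\tilde x$, and $\mathfrak b$ that of the $\tilde y$. Then
$$[\mathfrak a,\mathfrak a]\subset u\mathfrak a,\qquad[\mathfrak b,\mathfrak b]\subset v\mathfrak b,\qquad[\mathfrak a,\mathfrak b]\subset v\mathfrak a+u\mathfrak b.$$
So $\mathfrak d=\mathfrak a\oplus\mathfrak b$ is a Lie algebra with $K$-basis $\tilde x_i,\tilde y_i$, and **$\mathfrak d/(u,v)\mathfrak d$ is abelian**.

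Let $U$ be its enveloping algebra over $K$, with the usual coproduct $\Delta_0$ and counit $\varepsilon$. Put $r=\sum\tilde x_i\otimes\tilde y_i$ and $t=r+r_{21}$. Then $t$ is invariant, and
$$[\Delta_0\tilde x,r]=v\,\tilde\delta(x),\qquad\text{where }\tilde\delta(x)=u^2\delta(x)\in\mathfrak a\otimes\mathfrak a.\tag{3}$$

We work in the braided category of $(\mathfrak d,t)$. By coherence we omit associativity constraints from composites of morphisms. We write $c_i$ for the braiding of factors $i$ and $i+1$. A *vector* of a module $X$ means an element of $X[[h]]$. Morphisms act on vectors and commute with the action of $H=U[[h]]$.

### 2.1. A product of vectors

Let $M=U/U\mathfrak b$ and $N=U/U\mathfrak a$, and let $m\in M$, $n\in N$ be the classes of $1$. By PBW, $M\cong U(\mathfrak a)$ and $N\cong U(\mathfrak b)$. The module
$$P=N\otimes M$$
is free over $U$ on $p=n\otimes m$. Indeed, the associated graded map of $z\mapsto zp$ is the canonical isomorphism $S(\mathfrak d)\to S(\mathfrak b)\otimes S(\mathfrak a)$.

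Define module maps by $\Delta_Mm=m\otimes m$ and $\varepsilon_Mm=1$, and likewise for $N$. Each term of $t$ has one leg in $\mathfrak a$ and one in $\mathfrak b$, so the $t_{ij}$ kill all tensor powers of $m$ and of $n$. Checking on generators, we see that $M$ and $N$ are coassociative counital coalgebras in the braided category, and that
$$c\Delta_M=\Delta_M,\qquad c\Delta_N=\Delta_N.\tag{4}$$

Consequently $P$ is a coalgebra, with counit $\varepsilon_N\otimes\varepsilon_M$ and coproduct
$$\nabla=c_2(\Delta_N\otimes\Delta_M):P\to P\otimes P.$$
To check coassociativity, use naturality of $c$. The maps $(\nabla\otimes1)\nabla$ and $(1\otimes\nabla)\nabla$ are the iterated coproducts $N\otimes M\to N^{\otimes3}\otimes M^{\otimes3}$ followed by $c_2c_4c_3$ and by $c_4c_2c_3$, respectively. These agree.

Define $J\in H\otimes H$ by $\nabla p=J(p\otimes p)$. Then $J\equiv1\pmod h$. For a vector $\xi$ of $X$, let $\hat\xi:P\to X$ be the morphism with $\hat\xi(p)=\xi$. For vectors $\xi$ of $X$ and $\eta$ of $Y$, put
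$$\xi*\eta=(\hat\xi\otimes\hat\eta)\nabla p=J(\xi\otimes\eta).$$

**Lemma 1.**

(i) *The map $\xi\otimes\eta\mapsto\xi*\eta$ is bijective, and $(\phi\otimes\psi)(\xi*\eta)=\phi\xi*\psi\eta$ for morphisms $\phi,\psi$. The vector $1$ of the trivial module $K$ is a unit for $*$. The associativity constraint sends $(\xi*\eta)*\zeta$ to $\xi*(\eta*\zeta)$.*

(ii) *$n*m=p$, $\;n*n=\Delta_Nn$, and $p*p=\nabla p$.*

(iii) *For every vector $\xi$,*
$$c(n*\xi)=\xi*n,\qquad c(\xi*m)=m*\xi.$$

*Proof.* (i) The element $J$ is invertible, and its action commutes with $\phi\otimes\psi$. Since $\widehat{\xi*\eta}=(\hat\xi\otimes\hat\eta)\nabla$, the last two claims follow from the coalgebra axioms for $P$.

(ii), (iii) We have $\hat n=1\otimes\varepsilon_M$, $\hat m=\varepsilon_N\otimes1$ and $\hat p=1$. Applying counits to two of the four output factors of $\nabla$ gives the first two formulas of (ii). The third is the definition. Applying a counit to one factor gives
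$$n*p=(\Delta_N\otimes1)p,\qquad p*n=c_2(\Delta_N\otimes1)p,$$
$$p*m=(1\otimes\Delta_M)p,\qquad m*p=c_1(1\otimes\Delta_M)p.$$
Now $c_{N,P}=c_2c_1$ and $c_{P,M}=c_1c_2$, so (4) yields (iii) for $\xi=p$. The general case follows by applying $\hat\xi$ and using naturality of $c$. ∎

By (i), we may omit brackets from $*$-products.

### 2.2. The quantized double

For $z\in H$ put
$$\Delta(z)=J^{-1}\Delta_0(z)J=z_{(1)}\otimes z_{(2)},\qquad R=J_{21}^{-1}e^{ht/2}J=R'\otimes R''.$$
These definitions say that
$$z(\xi*\eta)=z_{(1)}\xi*z_{(2)}\eta,\qquad c(\xi*\eta)=R''\eta*R'\xi.\tag{5}$$

**Lemma 2.** *$(H,\Delta,\varepsilon)$ is a bialgebra, and*
$$(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta^{\rm op})R=R_{12}R_{13},\qquad(\varepsilon\otimes1)R=(1\otimes\varepsilon)R=1.\tag{6}$$

*Proof.* Clearly $\Delta$ is an algebra map. A tensor $\sum z_1\otimes\dots\otimes z_l\in H^{\otimes l}$ is determined by the vector $\sum z_1p*\dots*z_lp$. Expanding $z(p*p*p)$ by (5) in two ways gives coassociativity. Expanding $z(1*p)$ and $z(p*1)$ gives the counit axiom.

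Evaluating $c_{P\otimes P,P}=c_1c_2$ on $p*p*p$ gives $(\Delta\otimes1)R=R_{13}R_{23}$. Evaluating $c_{P,P\otimes P}=c_2c_1$ gives $(1\otimes\Delta)R=R_{13}R_{12}$, which is equivalent to the second identity. The last identities hold because braiding with $K$ is trivial. ∎

### 2.3. The two halves

Put
$$A=\{a\in H:\ ap\in n*M[[h]]\},\qquad B=\{b\in H:\ bp\in N[[h]]*m\}.$$
For each $f\in M[[h]]$ there is a unique $a\in H$ with $ap=n*f$, and applying $\varepsilon_N\otimes1$ shows that $f=am$. So $a\mapsto am$ is a bijection $A\to M[[h]]$. Likewise $b\mapsto bn$ is a bijection $B\to N[[h]]$. In particular $A$ and $B$ are direct summands of the $K[[h]]$-module $H$, so their tensor products embed in those of $H$.

Replacing $(\mathfrak g,u,v)$ by $(\mathfrak g^*,v,u)$ leaves $\mathfrak d$ and $t$ unchanged, and exchanges $(\mathfrak a,M,m)$ with $(\mathfrak b,N,n)$. Mark the objects built from these exchanged data with a bar.

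**Lemma 3.** *We have $\bar J=J_{21}$. Hence $\bar\Delta=\Delta^{\rm op}$ and $\bar A=B$.*

*Proof.* Let $w$ reverse the order of all tensor factors. Conjugation by $w$ turns $c_{X,Y}$ into $c_{Y,X}$ and fixes $\Delta_M$ and $\Delta_N$. By (2), it turns the associativity constraint of $(X,Y,Z)$ into the inverse of that of $(Z,Y,X)$. It therefore turns $\nabla$ into $\bar\nabla$. Since $\bar p=wp$, we get
$$\bar\nabla\bar p=w\bigl(J(p\otimes p)\bigr)=J_{21}(\bar p\otimes\bar p).$$
This proves $\bar J=J_{21}$ and $\bar\Delta=\Delta^{\rm op}$. It also gives $m\mathbin{\bar *}g=w(g*m)$ for $g\in N[[h]]$. So $z\bar p=m\mathbin{\bar *}g$ is equivalent to $zp=g*m$. ∎

**Lemma 4.** *$A$ and $B$ are sub-bialgebras of $H$, and $R\in A\otimes B$.*

*Proof.* We have $1\in A$ because $p=n*m$. Let $a\in A$ and $f=am$, so that $a(n*m)=n*f$.

*Product.* Applying $\Delta_N\otimes1$ gives $a(n*n*m)=n*n*f$, that is, $a(n*p)=n*ap$. Applying $1\otimes\hat\xi$ gives $a(n*\xi)=n*a\xi$ for every vector $\xi$. So for $a'\in A$ we have $aa'p=a(n*a'm)=n*aa'm$, and $aa'\in A$.

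*Coproduct.* By Lemma 1(i), write $\Delta_Mf=\sum f'*f''$. By (5) and Lemma 1,
$$a_{(1)}p*a_{(2)}p=\nabla(ap)=\sum c_2(n*n*f'*f'')=\sum(n*f')*(n*f'').$$
Hence $\Delta(a)\in A\otimes A$. So $A$ is a sub-bialgebra, and by Lemma 3 so is $B$.

*The $R$-matrix.* Write $c(m*n)=\sum g*f$, with $g\in N[[h]]$ and $f\in M[[h]]$. Apply $c_{P,P}=c_2c_1c_3c_2$ to $p*p$, using Lemma 1(iii):
$$n*m*n*m\ \overset{c_2}{\longmapsto}\ \sum n*g*f*m\ \overset{c_1c_3}{\longmapsto}\ \sum g*n*m*f\ \overset{c_2}{\longmapsto}\ \sum(g*m)*(n*f).$$
By (5) the result is $R''p*R'p$. Hence $R\in A\otimes B$. ∎

**Lemma 5.** *We have $J\equiv1+hr/2\pmod{h^2}$ and $R\equiv e^{hr}\pmod{(u,v)}$.*

*Proof.* Work either modulo $h^2$ or modulo $(u,v)$. In both cases the associativity constraints are trivial; in the second case this is because $\mathfrak d$ becomes abelian. Thus
$$\nabla p\equiv n\otimes e^{ht/2}(m\otimes n)\otimes m\equiv n\otimes e^{hr/2}(m\otimes n)\otimes m=e^{hr/2}(p\otimes p).$$
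The middle step holds because $r_{21}$ kills $m\otimes n$, and $hr$ commutes with $hr_{21}$ in both cases. The last step holds because $\mathfrak an=0$ and $\mathfrak bm=0$. So $J\equiv e^{hr/2}$ in both cases, and $R\equiv e^{h(-r_{21}+t+r)/2}=e^{hr}$. ∎

## 3. Setting $h=1$

### 3.1. Coordinates and degrees

By PBW, symmetrization $x^d\mapsto\tilde x^dm$ identifies $S[u,v]$ with $M$. Likewise $y^e\mapsto\tilde y^en$ identifies $S'[u,v]$ with $N$. Using $a\mapsto am$ and $b\mapsto bn$, we identify
$$A=S[u,v][[h]],\qquad B=S'[u,v][[h]].$$

Give $u$ and $\tilde x$ bidegree $(1,0)$, and give $v$ and $\tilde y$ bidegree $(0,1)$. This grades $\mathfrak d$, $U$, $M$ and $N$, with $m$ and $n$ in bidegree zero. Thus $u^iv^jS^d$ has bidegree $(d+i,j)$, and $u^iv^jS'^e$ has bidegree $(i,e+j)$.

Give $h$ bidegree $(-1,-1)$, so that $ht$ has bidegree zero. The bialgebra maps of $U$, its actions, the coalgebra maps of $M$ and $N$, and the isomorphism $U\cong P$ all preserve bidegree. The constructions of Section 2 combine these maps with $ht$ by composition, tensor product, inversion and $h$-adic summation. Hence $R$ and the structure maps of $A$ and $B$ have bidegree zero, term by term. Here "structure maps" means product, coproduct, unit and counit.

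Suppose the coefficient of $h^lu^iv^j$ in a structure map of $A$ has a nonzero component from polynomial degree $d$ to polynomial degree $d'$. Then $(d'+i-l,\,j-l)=(d,0)$. So each structure map of $A$ has the form
$$\sum_{i,j\ge0}u^i(hv)^j\phi_{ij},\qquad\phi_{ij}\text{ homogeneous of degree }j-i.\tag{7}$$
Symmetrically, each structure map of $B$ has the form
$$\sum_{i,j\ge0}(hu)^iv^j\psi_{ij},\qquad\psi_{ij}\text{ homogeneous of degree }i-j.\tag{8}$$

Call a series $\sum u^iv^j\phi_{ij}$ of $k$-linear maps $S^{\otimes q}\to S^{\otimes q'}$ *balanced* if $\phi_{ij}$ is homogeneous of degree $j-i$. On an element of degree $d$, only the terms with $i\le d+j$ are nonzero. A balanced series therefore defines a $k[u][[v]]$-linear map
$$S^{\otimes q}[u][[v]]\to S^{\otimes q'}[u][[v]].$$
Composites and tensor products of balanced series are balanced.

**Definition.** $A_{u,v}(\mathfrak g)$ is $S[u][[v]]$ with the balanced structure maps obtained from (7) by setting $h=1$.

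This only renames $hv$ as $v$, so the bialgebra axioms continue to hold. By Lemma 3, $A_{v,u}(\mathfrak g^*)$ is $S'[v][[u]]$ with the structure maps of $B^{\rm cop}$ at $h=1$. Here "cop" means that the coproduct is reversed.

### 3.2. The $R$-matrix is an isomorphism

The standard pairing identifies each finite-dimensional space $S^d$ with the dual of $S'^d$. So we can transpose a series (8) term by term. We denote this operation by $\top$. Since $\psi_{ij}^\top$ has degree $j-i$, the transposes of the structure maps of $A_{v,u}(\mathfrak g^*)$ are balanced. They define a second bialgebra structure on $S[u][[v]]$, which we call $T$.

**Proposition 6.** *There is a bialgebra isomorphism $\rho:T\to A_{u,v}(\mathfrak g)$ with $\rho\equiv\mathrm{id}\pmod{(u,v)}$.*

*Proof.* By Lemma 4, $R$ lies in $(S\otimes S')[u,v][[h]]$. For $s\in S$ put
$$\rho_h(s)=(1\otimes\langle s,\cdot\rangle)R.$$
A nonzero term of $R$ in $h^lu^iv^j\,S^d\otimes S'^e$ has $d+i=l=e+j$. Hence, on $S^e$,
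$$\rho_h=\sum_{i,j\ge0}h^{e+j}u^iv^j\rho_{ij},\qquad\rho_{ij}\text{ homogeneous of degree }j-i.\tag{9}$$

Let $\mu_A$ and $\mu_B$ denote the products. Pairing the $B$-legs of (6) with elements of $S$ gives, over $k[[u,v,h]]$,
$$\Delta_A\,\rho_h=(\rho_h\otimes\rho_h)\,\mu_B^\top,\qquad\rho_h\,(\Delta_B^{\rm op})^\top=\mu_A\,(\rho_h\otimes\rho_h),$$
together with $\varepsilon\rho_h(s)=\langle s,1\rangle$ and $\rho_h(1)=1$. By (7)–(9), on any fixed input the coefficient of $u^iv^j$ in each of these maps is a polynomial in $h$. We may therefore set $h=1$. So the balanced series $\rho=\sum u^iv^j\rho_{ij}$ is a bialgebra map $T\to A_{u,v}(\mathfrak g)$.

By Lemma 5, modulo $(u,v)$ the coordinates of $R$ are
$$e^{hr}(m\otimes n)=\sum_Ih^{|I|}\,x^I\otimes y^I/I!.$$
Thus $\rho_{00}=\mathrm{id}$. The series $\sum_{q\ge0}(\mathrm{id}-\rho)^q$ converges $(u,v)$-adically to a balanced series, which is inverse to $\rho$. ∎

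## 4. Proof of the Theorem

**(b)** For $z\in U(\mathfrak a)$ we have $zp=n\otimes zm\equiv n*zm\pmod h$. So $A/hA$ is the sub-bialgebra $U(\mathfrak a)=V_u(\mathfrak g)[v]$ of $U$. By (7), this says that symmetrization identifies $A_{u,v}(\mathfrak g)/(v)$ with the bialgebra $V_u(\mathfrak g)$, which is cocommutative.

Let $a\in A$ satisfy $a\equiv\tilde x\pmod h$. Lemma 5, the invariance of $t$, and (3) give
$$\Delta(a)-\Delta^{\rm op}(a)\equiv\tfrac h2[\Delta_0\tilde x,\,r-r_{21}]=h[\Delta_0\tilde x,r]=hv\,\tilde\delta(x)\pmod{h^2}.$$
In our coordinates $\tilde x$ is $x$ and $\tilde\delta(x)$ is $\delta(x)$. So the induced cobracket agrees with that of $V_u(\mathfrak g)$ on generators. Both obey the same product rule, so they agree everywhere.

**(c)** By Proposition 6 it suffices to identify $T/uT$. By (b) applied to $\mathfrak g^*$, this is $S[[v]]$ with the structure transposed from $V_v(\mathfrak g^*)$, where $V_v(\mathfrak g^*)$ is identified with $S'[v]$ by symmetrization. As formal series in $y,y'\in\mathfrak g^*$, we have in $V_v(\mathfrak g^*)$
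$$\Delta(e^y)=e^y\otimes e^y,\qquad e^ye^{y'}=e^{\mathrm{ch}_v(y,y')}.$$
Since $\langle s,e^y\rangle=s(y)$, the transposed product is the usual product of polynomials, and the transposed coproduct is $s\mapsto s\circ\mathrm{ch}_v$. Hence $T/uT=E_v(\mathfrak g)$ as bialgebras. In particular $T$ is commutative modulo $u$.

The commutator of $T$ is the transpose of $\Delta-\Delta^{\rm op}$ in $A_{v,u}(\mathfrak g^*)$. So the induced Poisson bracket is the transpose of the cobracket $\delta_*$ of $V_v(\mathfrak g^*)$. It follows that
$$\langle\{x,x'\},1\rangle=0,\qquad\langle\{x,x'\},y\rangle=\langle x\otimes x',\delta_*y\rangle=\langle[x,x'],y\rangle.$$
This is (1).

For completeness, here is why (1) determines the bracket. With the Leibniz rule, it determines the bilinear form $\langle\{\cdot,\cdot\},b\rangle$ for $b\in k\oplus\mathfrak g^*$. The identity $\langle\{s,s'\},bb'\rangle=\langle\{\Delta s,\Delta s'\},b\otimes b'\rangle$ then determines it for all $b\in V_v(\mathfrak g^*)$.

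**(a)** Commutativity modulo $u$ follows from (c), and cocommutativity modulo $v$ from (b). By (b), the quotient by $(u,v)$ is $V_u(\mathfrak g)/(u)=S(\mathfrak g)$, with its bracket and cobracket.

**(d)** Extend the standard pairing $k[[u,v]]$-bilinearly. By the definition of $T$, this gives a bialgebra pairing $T\times A_{v,u}(\mathfrak g^*)\to k[[u,v]]$. It is nondegenerate, because a nonzero series on either side pairs nontrivially with some constant series on the other. By Proposition 6, the pairing
$$(a,b)=\langle\rho^{-1}a,b\rangle$$
has all the required properties. ∎

## 5. Comparison with the statements of Kassel and Turaev

This section is not needed for the proof.

### 5.1. The sign in the duality statement

Let $\mathfrak g'$ be the Lie algebra $\mathfrak g^*$ with some compatible cobracket $\delta'$. Suppose that a pairing as in (d) exists between biquantizations $A_{u,v}(\mathfrak g)$ and $A_{v,u}(\mathfrak g')$. Divide the identity
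$$(aa'-a'a,\,b)=(a\otimes a',\,\Delta b-\Delta^{\rm op}b)$$
by $u$ and set $u=v=0$. This gives $\langle[x,x'],y\rangle=\langle x\otimes x',\delta'y\rangle$, so $\mathfrak g'=\mathfrak g^*$. The choice $\mathfrak g'=(\mathfrak g^*)^{\rm cop}$, which negates the cobracket, is thus possible only for abelian $\mathfrak g$.

With $\mathfrak g'=(\mathfrak g^*)^{\rm cop}$ one must also reverse the coproduct, as is done in [KT, Lemma 9.5]. That version follows from (d) too. Choose $\Phi$ *even*, meaning $\Phi(-\alpha,-\beta)=\Phi(\alpha,\beta)$; such associators exist over $\mathbb Q$ [Dr2, §5]. Then for every $\mathfrak g$,
$$A_{u,v}(\mathfrak g^{\rm cop})=A_{u,v}(\mathfrak g)^{\rm cop}.$$

Indeed, passing to $\mathfrak g^{\rm cop}$ replaces $t$ by $-t$. This keeps the associativity constraints and replaces $\nabla$ by $\nabla^-=c_2^{-1}(\Delta_N\otimes\Delta_M)$. By (4) we have $c_{P,P}\nabla^-=\nabla$, so $\xi*^-\eta=c^{-1}(\eta*\xi)$. Now (5) shows that the new coproduct on $H$ is $\Delta^{\rm op}$. Lemma 1(iii) gives $n*^-f=n*f$, so the subalgebra $A$ is unchanged.

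For even $\Phi$, part (d) is therefore also a pairing of $A_{u,v}(\mathfrak g)$ with $A_{v,u}(\mathfrak g')^{\rm cop}$.

### 5.2. The bialgebra is the same

At $u=v=1$, the bialgebras $A$ and $B$ are the Etingof–Kazhdan bialgebras $U_h(\mathfrak g_\pm)$, as defined in [KT, §§11.3–11.4]. The inclusion $\mathfrak d\subset(\mathfrak g\oplus\mathfrak g^*)[u,v]$ thus embeds our $A_{u,v}(\mathfrak g)$ in the extension of $U_h(\mathfrak g_+)$ along $h\mapsto uv$.

Inside that extension, [KT, §6.6] takes the $v$-adically closed $k[u]$-span of the ordered monomials in certain elements $v^{-1}\rho_+(\tilde f_{x_i})$. If their auxiliary maps $\alpha_-$ and $\pi_-$ are chosen using our coordinates on $B$, these elements are our $\rho(x_i)$.

Since $\rho$ is balanced, preserves the counit and has $\rho_{00}=\mathrm{id}$, we have $\rho(x_i)\equiv x_i\pmod v$. By (b) and PBW, the ordered monomials in the $\rho(x_i)$ form a topological basis of our $A_{u,v}(\mathfrak g)$. So the two constructions give the same bialgebra.
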